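# Lotteries and the Limits of Ex Post Implementation

Claude

*Autonomous unpublished manuscript*

**Abstract.** With interdependent values and multi-dimensional signals, generic valuations admit no non-constant deterministic mechanism that is ex post incentive compatible (Jehiel, Meyer-ter-Vehn, Moldovanu and Zame, 2006). This paper determines when that impossibility survives randomization. Count the designer's instruments: one for each alternative beyond the first and, if money is available, one for each agent. The impossibility is generic for randomized mechanisms if and only if there are fewer instruments than dimensions of private information. Below this threshold, it covers all measurable mechanisms and extends to mechanisms that are only locally robust to beliefs. Above it, open sets of valuations admit mechanisms with strict ex post incentives, and with transfers these can be nearly efficient. The proofs apply differential algebra to the agents' envelope conditions.

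**JEL Codes:** D82, D71, D44

**Keywords:** Multi-Dimensional Types, Ex Post Implementation, Interdependent Values, Randomization, Differential Algebra

## 1. Introduction

When each agent's private information is a single number and a single-crossing condition holds, a designer can use that information without knowing anyone's beliefs (Dasgupta and Maskin, 2000). With multi-dimensional information, two negative results stand in the way. Lahr and Niemeyer (2024) (LN) show that the Bayesian approach says little that does not depend on the prior. Already with one buyer and two goods, every mechanism is close to one that is uniquely optimal for some belief. With several agents, the standard belief-free alternative is ex post incentive compatibility. But Jehiel, Meyer-ter-Vehn, Moldovanu and Zame (2006) (JMMZ) show that, for generic interdependent values, a deterministic mechanism with this property must ignore all reports.

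The restriction to deterministic mechanisms matters, for a reason that LN make clear. With two alternatives, an incentive-compatible lottery rule is a mixture of incentive-compatible deterministic rules, so nothing is lost. With more alternatives and multi-dimensional types, the incentive-compatible rules have a vast set of extreme points that randomize. An impossibility theorem for deterministic rules is silent about them.

This paper determines when the impossibility holds for all mechanisms. Let $k$ be the total dimension of the agents' signals. Let $m$ be the number of *instruments*: the dimension of the simplex of lotteries, plus the number of agents if transfers are allowed. **Generic valuations admit only constant ex post incentive-compatible lottery rules if and only if $m<k$** (Theorem 1).

The two sides of the threshold are very different. If $m<k$, a mechanism cannot use any information, even on a small part of the state space. This remains true if incentives need only survive small perturbations of a given belief (Theorem 4). If $m\ge k$, generic analytic valuations allow the designer to elicit every signal with strict incentives near almost every state (Theorem 2). If $m>k$, the same can be done on the whole state space for an open set of smooth valuations, and with transfers the outcome can be nearly efficient (Theorem 3).

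Both cases arise in applications. A public decision with at least as many agents as alternatives lies below the threshold. An auction of several goods, with one signal per bidder and good, lies above it. There, lotteries restore exact ex post incentives after any small perturbation of additive private values, at a small cost in welfare.

The threshold has a simple source. The agents' first-order conditions are $k$ linear partial differential equations in $m$ unknown functions. That count is not a proof: private values admit many solutions however large $k$ is, and mechanisms need not be continuous. The proof reverses the roles of unknowns and coefficients. It asks how many free functions are needed to describe the valuations that a mechanism can serve, and measures this number by differential transcendence degree. The answer yields identities between differential operators, which apply to discontinuous mechanisms too.

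**Structure of the Paper.** Section 2 collects definitions and Section 3 sets up the model. Section 4 states the results, and Section 5 applies them. Section 6 presents the lemmas behind the proofs. Section 7 discusses earlier work, and Section 8 concludes. Appendix A contains the proofs.

## 2. Notation and Mathematical Definitions

Smooth means $C^\infty$, and spaces of smooth functions carry the $C^\infty$ topology. For a matrix $C$ of full row rank, $C^+=C^\top(CC^\top)^{-1}$, so that $CC^+=I$.

The **$N$-jet** of a smooth map $v$ at a point is the list of its derivatives of order at most $N$ there. These lists form a Euclidean space $J^N$. A **differential polynomial** $P$ is a polynomial in finitely many derivatives of the components of $v$. Substituting a particular map gives a function $P[v]$. I use the basic dimension theory of real algebraic and semialgebraic sets (Bochnak, Coste and Roy, 1998, Chapter 2).

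A **differential field** is a field containing $\mathbb R$ with $k$ commuting derivations $\partial_1,\dots,\partial_k$ that vanish on $\mathbb R$. For finite tuples $y,y'$ in such a field, $\mathbb R\langle y\rangle$ is the differential field generated by $y$. The **differential transcendence degree** $\delta(y\mid y')$ is the largest number of entries of $y$ that jointly satisfy no nonzero differential polynomial with coefficients in $\mathbb R\langle y'\rangle$. Write $\delta(y)$ when $y'$ is empty. The following facts are standard (Kolchin, 1973, Chapters II and IV).

- **(D1)** $\delta(y,y')=\delta(y')+\delta(y\mid y')$, and $\delta(y\mid y')$ does not increase when $y'$ is enlarged.
- **(D2)** Suppose a differential polynomial over a differential field $F$ vanishes at every solution of a system of differential polynomials, in every differential field extension of $F$. Then some power of it lies in the ideal generated by the system and its derivatives.

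## 3. Model and Preliminaries

**Signals and Preferences.** There are $n\ge2$ agents. Agent $i$ observes a signal $\theta_i\in[-1,1]^{k_i}$. The state is $\theta\in\Theta=[-1,1]^k$, where $k=\sum_i k_i$. Coordinate $c\in\{1,\dots,k\}$ is observed by agent $i(c)$. I write $\partial_c$ for the partial derivative in that coordinate and $D_i$ for the Jacobian with respect to $\theta_i$.

The alternatives are $0,1,\dots,d$, with $d\ge1$. Lotteries are points of the simplex $A=\{x\in\mathbb R^d_+:\sum_a x_a\le1\}$. Agent $i$ receives utility $v_i(\theta)\cdot x-t_i$ from lottery $x$ and payment $t_i$. The smooth map $v_i:\Theta\to\mathbb R^d$ records values relative to alternative $0$. The profile $v=(v_1,\dots,v_n)$ is the **valuation**.

**Instruments.** I treat two regimes together.

1. *With transfers.* Assume $k_i\ge2$ for all $i$. Put $m=d+n$, $z=(x,t)$ and $w_i=(v_i,-e_i)$, where $e_i$ is the $i$th unit vector of $\mathbb R^n$.
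2. *Without transfers.* Allow any $k_i\ge1$, and set $t=0$. Put $m=d$, $z=x$ and $w_i=v_i$.

In both regimes an outcome is a vector $z\in\mathbb R^m$, and agent $i$'s utility is $w_i(\theta)\cdot z$.

**Mechanisms.** A **box** $B\subseteq\Theta$ is a product of nondegenerate compact intervals. A mechanism on $B$ is a Borel map $z:B\to\mathbb R^m$ whose lottery component $x$ takes values in $A$. It is **ex post incentive compatible (EPIC)** if
$$
w_i(\theta)\cdot z(\theta)\ \ge\ w_i(\theta)\cdot z(\theta_i',\theta_{-i})
\qquad\text{for all } i \text{ and all }\theta,\ (\theta_i',\theta_{-i})\in B .
$$
For fixed $\theta_{-i}$, this is the incentive constraint of a linear screening problem with type $w_i(\theta)$.

A mechanism is **strict** if the inequality is strict whenever $\theta_i'\ne\theta_i$. It is **trivial** if $x$ is constant almost everywhere. In a strict mechanism $x(\cdot,\theta_{-i})$ is injective, so strict mechanisms are not trivial.

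**Definition 1.** A property is **generic** if it holds on an open set $\mathcal G$ of valuations for which there is an $N\ge1$ with the following feature. For every valuation $v$, we have $v+p\in\mathcal G$ for Lebesgue-almost every polynomial valuation $p$ of degree at most $N$.

Such a set is open, dense and finitely prevalent in the sense of Anderson and Zame (2001). By Fubini's theorem, $N$ can be increased. Hence a finite conjunction of generic properties is generic.

## 4. Main Results

**Theorem 1.** *The property that every EPIC mechanism on $\Theta$ is trivial is generic if and only if $m<k$. If $m<k$, then for generic valuations every EPIC mechanism on every box is trivial.*

The next two results describe what becomes possible when $m\ge k$. Call the first coordinate $c_i$ of each agent's signal *leading*. Let $C(\theta)$ be the $k\times m$ matrix whose row $c_i$ is $w_i(\theta)$ and whose row $c$ is $\partial_cw_{i(c)}(\theta)$ for non-leading $c$.

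**Definition 2.** A valuation is **regular** at $\theta$ if $C(\theta)$ has rank $k$ and, for each $i$, the matrix $[\,w_i(\theta)\ \ D_iw_i(\theta)\,]$ has rank $k_i+1$.

**Theorem 2.** *Suppose $m\ge k$. Generic valuations are regular at almost every state. Moreover:*

1. *If $v$ is real-analytic and regular at an interior state, then some box centered at that state admits a smooth strict mechanism.*
2. *If $m>k$, then for generic smooth $v$ the same conclusion holds at almost every state.*

Theorem 2 is local. The next result concerns all of $\Theta$. With transfers, call a mechanism **$\varepsilon$-efficient** if at every state $\sum_iv_i(\theta)\cdot x(\theta)$ is within $\varepsilon$ of its maximum over $A$. A valuation has **affine private values** if each $v_i$ is an affine function of $\theta_i$ alone. Let $G_v(\theta)$ be the $k\times d$ matrix with rows $\partial_cv_{i(c)}(\theta)$.

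**Theorem 3.** *Suppose $m>k$.*

1. *There is a nonempty open set of valuations, each of which admits a smooth strict mechanism on $\Theta$.*
2. *With transfers, let $v^0$ have affine private values and let $\varepsilon>0$. Every neighborhood of $v^0$ contains a nonempty open set of valuations, each of which admits a smooth, strict and $\varepsilon$-efficient mechanism on $\Theta$.*
3. *If in addition $G_{v^0}$ has rank $k$, then every valuation sufficiently $C^2$-close to $v^0$ admits such a mechanism.*

By JMMZ, deterministic EPIC mechanisms are constant for generic members of the open sets in parts 2 and 3. For those valuations, randomization makes the difference between using no information and nearly attaining the first best.

### 4.1 Additional Results

The impossibility does not need the full force of ex post incentives. A **belief** of agent $i$ is a smooth positive function $f$ on $\Theta$, where $f(\theta_i,\cdot)$ is proportional to the density that the agent assigns to the others' signals. A bounded mechanism on $\Theta$ is **locally robust** if, for each $i$, there is a nonempty open set of beliefs $f$ such that
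$$
\int f(\theta)\,w_i(\theta)\cdot\big(z(\theta)-z(\theta_i',\theta_{-i})\big)\,d\theta_{-i}\ \ge\ 0\qquad\text{for all }\theta_i,\theta_i' .
$$

**Theorem 4.** *If $m<k$, then for generic valuations every locally robust mechanism is trivial.*

The last result holds on both sides of the threshold. It says that a smooth mechanism cannot respond to only part of an agent's signal.

**Theorem 5.** *The following holds for generic valuations. Suppose an EPIC mechanism is smooth on a connected open set, and for some agent $i$ the rank of $D_ix$ is less than $k_i$ throughout that set. Then $x$ is constant on that set.*

This contrasts with the single-agent problem, where mechanisms that pool types are dense.

## 5. Applications

### 5.1 Public Decisions

Suppose a group chooses among $d+1$ policies and every member's information may matter to every other member.

**Corollary 1.** *If there are at least as many agents as alternatives, then in both regimes and for generic valuations, every EPIC or locally robust mechanism is trivial.*

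Small groups are different. Take two agents with two-dimensional signals and allow transfers, so that $k=4$ and $m=d+2$. The impossibility is generic with two alternatives. It ceases to be generic with three, and it fails on an open set with four.

### 5.2 Auctions

A seller has $g$ goods. An alternative assigns each good to a bidder or leaves it unsold, and alternative $0$ sells nothing. Bidders may care about others' signals and about who receives the goods. If $k_i=g$, the **additive valuation** gives bidder $i$ the sum of $1+\theta_{il}$ over the goods $l$ that she receives.

**Corollary 2.** *The following hold with transfers.*

1. *For a single good, the triviality of all EPIC mechanisms is generic if and only if some bidder's signal has dimension at least three.*
2. *Let $k_i=g\ge2$ for all $i$, and let $\varepsilon>0$. Every valuation sufficiently $C^2$-close to the additive valuation admits a strict, $\varepsilon$-efficient mechanism.*

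## 6. Technical Results

### 6.1 First-Order Conditions

Define the operator $L_v$ and its formal adjoint by
$$
(L_vz)_c=w_{i(c)}\cdot\partial_cz\quad(c=1,\dots,k),
\qquad
L_v^*\varphi=-\sum_c\partial_c\big(\varphi_c\,w_{i(c)}\big).
$$
With $U_i=w_i\cdot z$, the system $L_vz=0$ is equivalent to the envelope conditions
$$
\partial_cU_{i(c)}=\partial_cw_{i(c)}\cdot z=\partial_cv_{i(c)}\cdot x. \tag{E}
$$
A **weak solution** is a bounded measurable $z$ that satisfies $L_vz=0$ in the sense of distributions.

**Lemma 1.**

1. *An EPIC mechanism on a box is a weak solution on its interior, after a function of $\theta_{-i}$ is added to each payment $t_i$ if there are transfers.*
2. *A smooth mechanism on a box $B$ with $L_vz=0$ is strict if*
$$
\big(D_iv_i(\theta)h\big)\cdot\big(D_ix(\theta')h\big)>0\qquad\text{for all } i,\ \ \theta,\theta'\in B,\ \ h\ne0. \tag{M}
$$

By compactness, (M) survives $C^1$-small changes in $v$ and $x$.

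### 6.2 Counting Free Functions

Regard the $nd$ components of $v$ as differential indeterminates, and let $F=\mathbb R\langle v\rangle$. Thus $\delta(v)=nd$. The systems $L_vz=0$ and $L_v^*\varphi=0$ make sense in any differential field extension of $F$.

**Lemma 2.** *The following hold in every such extension.*

1. *Suppose $L_vz=0$. If $\operatorname{rank}D_ix<k_i$ for some $i$, then $Dx=0$. Otherwise $m\ge k$.*
2. *If $L_v^*\varphi=0$ and $\varphi\ne0$, then $m\le k$.*

Because both systems are linear, Lemma 2 turns into identities that hold for actual valuations.

**Lemma 3.**

1. *If $m<k$, there is a nonzero differential polynomial $P$ such that $P[v]\,Dx=0$ in distributions, for every smooth $v$ and every weak solution.*
2. *If $m>k$, there are a nonzero differential polynomial $Q$ and linear differential operators $R_v$ with $L_vR_v=I$ wherever $Q[v]\ne0$. Their order is bounded independently of $v$, and their coefficients are fixed differential polynomials in $v$ divided by powers of $Q[v]$.*

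### 6.3 Singular States

Lemma 3(1) leaves room for a mechanism that varies on the zero set of $P[v]$. Two lemmas close this gap.

**Lemma 4.** *Let $P$ be a nonzero differential polynomial. For generic $v$, the function $P[v]$ has no zero of infinite order. In particular, its zero set is null.*

**Lemma 5.** *For generic $v$, there is no weak solution on an open subset of $\Theta$ whose component $x$ takes two different constant values on the two sides of a smooth hypersurface.*

Together they give the main step.

**Lemma 6.** *If $m<k$, then for generic $v$, every weak solution on the interior of a box has $x$ constant almost everywhere.*

### 6.4 Constructing Solutions

The positive results start from an approximate solution and correct it.

**Lemma 7.** *Let $v$ be analytic near $0$ and regular at $0$. Let $r\ge1$. Suppose analytic maps $U=(U_1,\dots,U_n)$ and $z$ satisfy*
$$
U_i-w_i\cdot z=O(|\theta|^r),\qquad \partial_cU_{i(c)}-\partial_cw_{i(c)}\cdot z=O(|\theta|^r)
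$$
*for all $i$ and $c$. Then near $0$ there is an analytic $z'=z+O(|\theta|^r)$ with $L_vz'=0$.*

When $m>k$ there is a second correction, which needs no analyticity. By Lemma 3(2), for any smooth $z$,
$$
z'=z-R_vL_vz \tag{R}
$$
solves $L_vz'=0$ wherever $Q[v]\ne0$.

## 7. Related Literature

JMMZ is the closest paper. It follows the result of Jehiel and Moldovanu (2001) that efficiency is generically unattainable with multi-dimensional signals. Feng, Niemeyer and Wu (2023) prove an impossibility theorem without transfers, and lotteries over three or more alternatives escape their argument as well. Both impossibility proofs study the boundary between states that receive different alternatives. Lemma 5 is a version of that argument for smooth boundaries. A randomized mechanism need have no such boundary, and Lemmas 2 and 3 are what reduce the general case to this one. I know of no earlier generic impossibility theorem for lotteries over three or more alternatives, and no earlier identification of the threshold.

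Bergemann and Morris (2005) give foundations for ex post implementation. Jehiel, Meyer-ter-Vehn and Moldovanu (2012) introduce local robustness and use the ex post first-order conditions it implies to prove an impossibility for regular deterministic rules. Theorem 4 combines their observation with Lemma 6.

Known positive results restrict preferences or change the problem. Bikhchandani (2006) studies private goods without consumption externalities, a class that is not generic in the present sense. Mezzetti (2004) lets agents report realized payoffs. Meyer-ter-Vehn and Morris (2011) obtain approximate implementation near one-dimensional environments. Theorem 3 keeps exact incentives and the original model. It starts from the logit smoothing of the efficient rule, used for private values by Huang and Kannan (2012).

LN characterize extreme points for a single agent and point to several agents as a next step. The question studied here is whether the rich set of lotteries they find can satisfy several agents' constraints at once, without help from a prior.

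On the mathematical side, Gromov (1986, Section 2.3.8) proves that a generic underdetermined linear differential operator has a differential right inverse. The passage to the adjoint in Lemma 3(2) is his idea. His theorem does not apply directly, because the operators $L_v$ form a very thin family. Lemma 4 is a standard infinite-codimension argument in the style of Tougeron (1972).

## 8. Conclusion

The generic impossibility of ex post implementation extends to randomized mechanisms exactly when private information has more dimensions than the designer has instruments. With more instruments than dimensions, it fails on open sets of valuations, and the restriction to deterministic mechanisms can cost nearly the whole value of the agents' information.

Two questions remain. At $m=k$, the impossibility fails on a non-null set of polynomial valuations of every positive degree, but I have not shown that it fails on an open set of smooth valuations. For $m>k$, I have not characterized the valuations that admit a nontrivial mechanism on all of $\Theta$, which depends on global incentive constraints as well.

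## Appendix A. Proofs

### A.1 Proofs for Section 4

**Proof of Theorem 1.** If $m<k$, combine Lemmas 1(1) and 6.

Let $m\ge k$, and suppose the property were generic, with $\mathcal G$ and $N$ as in Definition 1. Then almost every polynomial valuation $p$ of degree at most $N$ lies in $\mathcal G$. For each positive integer $j$, the map $p\mapsto p(\cdot/j)$ is a linear automorphism of this space of polynomials. So for almost every $p$, all the valuations $p(\cdot/j)$ lie in $\mathcal G$.

By the first paragraph of the next proof, almost every $p$ is also regular at $0$. By Theorem 2(1), such a $p$ admits a strict mechanism on $\Theta/j$ for large $j$. Rescaling gives a strict mechanism on $\Theta$ for $p(\cdot/j)$, a contradiction. ∎

**Proof of Theorem 2.** Regularity is the nonvanishing of a product $P_0$ of Gram determinants, which is a polynomial in the 1-jet of $v$. Each factor is a nonzero polynomial:

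- With transfers, the rank conditions ask for $k-n$ and for $k_i$ of the vectors $\partial_cv_{i(c)}\in\mathbb R^d$ to be independent. This is possible because $k_i\le k-n\le d$.
- Without transfers, they ask for $k$ and for $k_i+1$ freely chosen vectors in $\mathbb R^d$ to be independent. This is possible because $k_i+1\le k\le d$.

So $P_0\ne0$, and Lemma 4 gives the first claim.

*Part 1.* Translate the state to $0$ and put $W_i=D_iw_i(0)$. By regularity, there are $m\times k_i$ matrices $Z_i$ with $w_i(0)^\top Z_i=0$ and $W_i^\top Z_i=I$. Define
$$
z(\theta)=\sum_jZ_j\theta_j,\qquad U_i(\theta)=\big(w_i(0)+W_i\theta_i\big)\cdot z(\theta)-\tfrac12|\theta_i|^2 .
$$
The gradient of $U_i$ in $\theta_i$ is $W_i^\top z(\theta)$. So Lemma 7 applies with $r=2$ and gives a solution $z'$ with $D_iz'(0)=Z_i$. Since the transfer components of $w_i$ are constant,
$$
\big(D_iv_i(0)h\big)\cdot\big(D_ix'(0)h\big)=(W_ih)\cdot(Z_ih)=|h|^2 .
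$$
Thus (M) holds on a small box around $0$. Adding a constant to $x'$ and shrinking the box places its values in the interior of $A$. Lemma 1(2) shows that the mechanism is strict.

*Part 2.* By Lemma 4, for generic $v$ the function $(P_0Q)[v]$ is nonzero at almost every state. Translate such an interior state to $0$. Let $s$ bound the order of $R_v$, and let $p$ be the Taylor polynomial of $v$ of degree $s+1$. Part 1 gives a solution $z$ for $p$. Then $L_vz=(L_v-L_p)z=O(|\theta|^{s+2})$, so (R) changes neither $z(0)$ nor $Dz(0)$. The corrected mechanism therefore satisfies (M) and takes lotteries in $A$ on a small box. ∎

**Proof of Theorem 3.** Call a smooth mechanism on a box *good* for $v$ if $L_vz=0$, (M) holds, and $x$ takes values in the interior of $A$. Good mechanisms are strict.

Good mechanisms also persist. Suppose $z$ is good for $v$ and $Q[v]$ has no zero on the box. If $v'\to v$ in $C^\infty$, then $z-R_{v'}L_{v'}z\to z$ in $C^1$. Hence every $v'$ near $v$ has a good mechanism close to $z$.

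*Part 1.* Choose a polynomial $p$ with $(P_0Q)[p](0)\ne0$. The proof of Theorem 2 gives a good mechanism on a box $\lambda\Theta$, and we may take $\lambda$ so small that $Q[p]$ has no zero there. By persistence and rescaling, every valuation near $p(\lambda\,\cdot)$ has a good mechanism on $\Theta$.

*A potential for parts 2 and 3.* The function $y\mapsto\eta\log(1+\sum_ae^{y_a/\eta})$ has a positive definite Hessian. Its gradient lies in the interior of $A$ and maximizes $y\cdot x$ over $A$ up to $\eta\log(d+1)$.

Fix a closed ball whose interior contains the range of $\sum_iv_i^0$. Take $\eta$ small and approximate in $C^2$ on this ball. This gives a polynomial $\Phi$ such that, on the ball,
$$
D^2\Phi\succ0,\qquad\nabla\Phi\in\operatorname{int}A,\qquad y\cdot\nabla\Phi(y)>\max_{x\in A}y\cdot x-\varepsilon/2 .
$$

*Part 3.* Put $y(\theta)=\sum_iv_i^0(\theta)$, $U=\Phi\circ y$ and $x^0=\nabla\Phi\circ y$. Then $\nabla U=G_{v^0}x^0$. The pair $(v^0,x^0)$ satisfies (M), because $D^2\Phi\succ0$ and each $D_iv_i^0$ is constant and injective. For $v$ near $v^0$, define
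$$
x=x^0+G_v^+\big(\nabla U-G_vx^0\big),\qquad t_i=v_i\cdot x-U .
$$
Then $U_i=U$ and $G_vx=\nabla U$, which is (E). As $v\to v^0$ in $C^2$, we have $x\to x^0$ in $C^1$. So the mechanism is good and $\varepsilon$-efficient for $v$ close to $v^0$.

*Part 2.* Choose a polynomial $p$ with $(P_0Q)[p](0)\ne0$ and $Dp(0)$ close to $Dv^0$. Define
$$
v^\lambda(\theta)=v^0(0)+\frac{p(\lambda\theta)-p(0)}{\lambda},\qquad \bar v(\theta)=v^0(0)+Dp(0)\theta .
$$
Then $v^\lambda\to\bar v$ in $C^\infty$ as $\lambda\to0$. Let $H_i=D_ip_i(0)$, which is injective by regularity. Put
$$
y(\theta)=\sum_i\big(v_i^0(0)+H_i\theta_i\big),\qquad U=\Phi\circ y,\qquad x^0=\nabla\Phi\circ y .
$$
If $Dp(0)$ is close enough to $Dv^0$, then $\bar v$ lies in the interior of the given neighborhood, and $y$ stays in the ball. Moreover, $(\bar v,x^0)$ satisfies (M), and $x^0$ loses less than $3\varepsilon/4$ of welfare under $\bar v$.

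Both $U$ and $x^0$ are polynomials, and $\nabla_{\theta_i}U=H_i^\top x^0$. Their homogeneous parts therefore satisfy $\nabla_{\theta_i}U^{(r+1)}=H_i^\top x^{(r)}$ for each $r\ge0$. Apply Lemma 7 to the valuation $p$, with
$$
U_i=U^{(r+1)},\qquad x=x^{(r)},\qquad t_i=p_i\cdot x^{(r)}-U^{(r+1)} .
$$
The residuals are $O(|\theta|^{r+1})$. We obtain exact solutions near $0$ whose lottery components are $x^{[r]}=x^{(r)}+O(|\theta|^{r+1})$. The finite sum
$$
x^\lambda(\theta)=\sum_r\lambda^{-r}x^{[r]}(\lambda\theta)
$$
then converges to $x^0$ in $C^1(\Theta)$.

If $(x,t)$ solves the first-order conditions for $v$, then $x$ with payments $\beta t_i+b_i\cdot x$ solves them for the valuation $(\beta v_i+b_i)_i$. Here $\beta$ is any constant scalar and the $b_i$ are any constant vectors. So $x^\lambda$, with suitable payments, solves them for $v^\lambda$. For small $\lambda$ this mechanism is good, it loses less than $\varepsilon$, and $Q[p]$ has no zero on $\lambda\Theta$.

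Fix such a $\lambda$. The same change of variables identifies valuations near $v^\lambda$ on $\Theta$ with valuations near $p$ on $\lambda\Theta$. Persistence gives the required open set. ∎

**Proof of Theorem 4.** Fix $i$ and a belief $f$ in the open set. The function $V(\theta_i)=\int f\,w_i\cdot z\,d\theta_{-i}$ is a maximum, over reports, of smooth functions of $\theta_i$ with uniformly bounded gradients. Hence it is Lipschitz. For each coordinate $c$ of agent $i$, the envelope theorem gives $\partial_cV=\int\partial_c(fw_i)\cdot z\,d\theta_{-i}$ almost everywhere.

For a smooth function $\zeta(\theta_i)$ supported in the interior, integration by parts yields
$$
\int\partial_c(\zeta f w_i)\cdot z\,d\theta=0 .
$$
This identity is linear in $f$ and holds on an open set, so it holds for all smooth $f$. Let $f$ be any test function on the interior of $\Theta$, and let $\zeta=1$ near its support. It follows that $z$ is a weak solution, and Lemma 6 applies. ∎

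**Proof of Theorem 5.** Fix $i$. Consider the system over $F$ that consists of $L_vz=0$ and the vanishing of all $k_i\times k_i$ minors of $D_ix$. By Lemma 2(1), each $\partial_cx_a$ vanishes at all its solutions. Apply (D2) and clear denominators. We obtain a nonzero differential polynomial $P_i$ in $v$ and an integer $s$ such that $P_i[v]\,(\partial_cx_a)^s=0$ for every smooth solution and all $c,a$.

For generic $v$, each $P_i[v]$ is nonzero on a dense set, by Lemma 4. Continuity gives $Dx=0$. ∎

### A.2 Proofs for Section 5

**Proof of Corollary 1.** Here $n>d$. With transfers, $k\ge2n>d+n$. Without transfers, $k\ge n>d$. Apply Theorems 1 and 4. ∎

**Proof of Corollary 2.** For one good, $d=n$ and $m=2n$. So $m<k$ exactly when some $k_i\ge3$.

For the additive valuation $v^0$, row $(i,l)$ of $G_{v^0}$ indicates the alternatives that give good $l$ to bidder $i$. The $k$ alternatives that sell exactly one good yield an identity submatrix. Thus $G_{v^0}$ has rank $k$ and $m>d\ge k$. Theorem 3(3) applies. ∎

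### A.3 Proofs for Section 6

**Proof of Lemma 1.** *Part 1.* By EPIC,
$$
U_i(\theta)=\max_{\theta_i'}\ \big[v_i(\theta)\cdot x(\theta_i',\theta_{-i})-t_i(\theta_i',\theta_{-i})\big].
$$
So $U_i$ is Lipschitz in $\theta_i$, uniformly in $\theta_{-i}$. It satisfies (E) at every interior point where it is differentiable in $\theta_i$.

With transfers, fix a signal $\theta_i^0$ and add $U_i(\theta_i^0,\theta_{-i})$ to $t_i$. This makes $U_i$ and $t_i$ bounded. By Fubini's theorem, (E) holds in distributions. Since $w_i$ is smooth, the product rule gives $L_vz=0$.

*Part 2.* Let $h=\theta_i'-\theta_i\ne0$ and $\theta^s=(\theta_i+sh,\theta_{-i})$. Since $w_i(\theta^s)\cdot D_iz(\theta^s)h=0$, the gain from misreporting is
$$
\int_0^1\big(w_i(\theta)-w_i(\theta^s)\big)\cdot D_iz(\theta^s)h\,ds
=-\int_0^1\!\!\int_0^s\big(D_iv_i(\theta^{s'})h\big)\cdot\big(D_ix(\theta^s)h\big)\,ds'\,ds .
$$
This is negative by (M). ∎

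**Proof of Lemma 2.** *Part 1.* Let $r_j=\operatorname{rank}D_jx$. Agent $j$'s equations read $v_j^\top D_jx=D_jt_j$. They express $r_j$ components of $v_j$ in terms of the others, with coefficients in $\mathbb R\langle z\rangle$. Hence $\delta(v\mid z)\le nd-\sum_jr_j$. By (D1), $nd=\delta(v)\le\delta(z)+\delta(v\mid z)$, so
$$
\sum_jr_j\le\delta(z). \tag{1}
$$
If $r_j=k_j$ for all $j$, this gives $k\le\delta(z)\le m$.

Now call agent $i$ *deficient* if $r_i<k_i$, and suppose $i$ is deficient. Choose a nonzero $r_i\times r_i$ minor of $D_ix$, with the empty minor equal to $1$. Let $y$ be the components of $x$ that index its rows.Let $f$ be any other component of $x$, or let $f=t_i$. The row $D_if$ lies in the span of the rows of $D_iy$. Border the minor with this row and with one more column $c$, which exists because $r_i<k_i$. The bordered determinant vanishes. This is a differential equation for $f$ over $\mathbb R\langle y\rangle$ in which $\partial_cf$ has a nonzero coefficient. So $\delta(f\mid y)=0$, and therefore
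$$
\delta(x)\le r_i\quad\text{and}\quad\delta(t_i\mid x)=0\qquad\text{for every deficient } i. \tag{2}
$$

Set $\epsilon_j=1$ if there are transfers and $j$ is not deficient, and $\epsilon_j=0$ otherwise. By (2) and (D1), $\delta(z)\le r_i+\sum_{j\ne i}\epsilon_j$. With (1), this gives
$$
\sum_{j\ne i}(r_j-\epsilon_j)\le0 .
$$
A non-deficient agent contributes $k_j-1\ge1$ with transfers and $k_j\ge1$ without. A deficient agent contributes $r_j\ge0$. So every $j\ne i$ is deficient and has $r_j=0$.

Since $n\ge2$, we can repeat the argument with one such $j$ in place of $i$. This gives $r_i=0$, and hence $Dx=0$.

*Part 2.* With transfers, the last $n$ components of $L_v^*\varphi=0$ say that $\sum_{c:\,i(c)=i}\partial_c\varphi_c=0$ for each $i$. These are nonzero equations in disjoint sets of entries, so $\delta(\varphi)\le k-n$. In either regime, then, $\delta(\varphi)\le k-(m-d)$.

Choose $c$ with $\varphi_c\ne0$, and let $i=i(c)$. For each $a=1,\dots,d$ we have
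$$
\sum_{c'}\partial_{c'}\big(\varphi_{c'}v_{i(c'),a}\big)=0 .
$$
This is a differential equation for $v_{i,a}$ over the differential field generated by $\varphi$ and $(v_j)_{j\ne i}$. It is nonzero, because the coefficient of $\partial_cv_{i,a}$ is $\varphi_c$. Hence $\delta(v\mid\varphi)\le(n-1)d$. It follows that
$$
nd\le\delta(\varphi)+\delta(v\mid\varphi)\le k-m+nd . \qquad ∎
$$

**Proof of Lemma 3.** Consider any homogeneous linear differential system over $F$. Let $V$ be the $F$-vector space of linear forms in the unknowns and their derivatives. Let $V_0$ be the subspace spanned by the equations and all their derivatives.

The derivations act on $V$ by the product rule and preserve $V_0$. They therefore extend to commuting derivations of the symmetric algebra of $V/V_0$, which is a polynomial ring over $F$, and of its fraction field. In that field the classes of the unknowns solve the system, and a form vanishes at this solution only if it lies in $V_0$. So a linear form that vanishes at all solutions in all extensions is a finite $F$-linear combination of derivatives of the equations.

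If $m<k$, Lemma 2(1) shows that each $\partial_cx_a$ is such a form for the system $L_vz=0$. Clearing denominators gives identities
$$
P\,\partial_cx_a=S_{c,a}L_vz ,
$$
where $P\ne0$ and each $S_{c,a}$ is a linear differential operator whose coefficients are differential polynomials in $v$. Once a smooth $v$ is substituted, these are identities between operators with smooth coefficients. They hold for distributions, which proves part 1.

If $m>k$, Lemma 2(2) gives in the same way $Q\varphi=SL_v^*\varphi$, with $Q\ne0$. Thus $(Q^{-1}S)L_v^*=I$ wherever $Q[v]\ne0$. Take formal adjoints and put $R_v=(Q^{-1}S)^*$. ∎

The next two proofs use the following criterion.

**Lemma 8.** *Let $\Sigma\subset J^N$ be semialgebraic of codimension greater than $k$, with $N\ge1$. For generic $v$, no $N$-jet of $v$ on $\Theta$ lies in $\Sigma$.*

**Proof.** Replace $\Sigma$ by its closure, which has the same dimension. The valuations that avoid $\Sigma$ then form an open set, because $\Theta$ is compact.

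Fix $v$. For $(\theta,\sigma)\in\Theta\times\Sigma$, exactly one polynomial $p$ of degree at most $N$ gives $v+p$ the jet $\sigma$ at $\theta$. This $p$ depends smoothly on $(\theta,\sigma)$. The set $\Theta\times\Sigma$ is a finite union of manifolds of dimension less than $\dim J^N$, which is the dimension of the space of polynomials. Its image is therefore null. ∎

**Proof of Lemma 4.** Let $P$ involve derivatives of order at most $s$. Let $\Sigma_M\subset J^{s+M}$ be the algebraic set on which $\partial^\alpha P=0$ for all $|\alpha|\le M$. By Lemma 8, it suffices to show that if $\Sigma_M$ is nonempty, then some $\Sigma_{M'}$ has strictly larger codimension.

Pick a jet in each irreducible component $Y$ of $\Sigma_M$. By Hermite interpolation, some polynomial valuation $p$ has this jet at $0$ and satisfies $P[p]\ne0$ at another point. Then $P[p]$ is a nonzero polynomial, so it vanishes to finite order at $0$. Choose $M'>M$ larger than these finitely many orders.

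The set $\Sigma_{M'}$ is contained in the union of the preimages of the components $Y$ in $J^{s+M'}$. Each preimage is the product of $Y$ with a Euclidean space, hence irreducible. By construction, $\Sigma_{M'}$ meets it in a proper algebraic subset, which has smaller dimension. So the codimension increases.

Finally, a zero of order $r$ lies on a smooth hypersurface defined by a derivative of order $r-1$. The zero set is thus covered by countably many hypersurfaces. ∎

**Proof of Lemma 5.** Suppose $x=x^\pm$ almost everywhere on the two sides of a smooth hypersurface $H$, and let $e=x^+-x^-\ne0$. Write $\nu=(\nu_1,\dots,\nu_n)$ for the normal to $H$.

*Step 1. Near a point where $\nu_i\ne0$,*
$$
e\cdot v_i(\theta)=\tau_i(\theta_{-i})\qquad\text{on }H, \tag{3}
$$
*where $\tau_i$ is smooth, and $\tau_i=0$ without transfers.*

Choose a small box in which $H$ is a graph $\theta_c=h(\theta_{-c})$, with $i(c)=i$. By (E), for almost every $\theta_{-i}$ the function $U_i(\cdot,\theta_{-i})$ has a bounded weak gradient, and so has a Lipschitz version. In this slice the two sides of $H$ are connected, and $U_i-v_i\cdot x^\pm$ has zero gradient on the respective side. It is therefore constant there, and the constant is zero without transfers.

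By continuity across $H$, the function $e\cdot v_i$ is constant on the slice of $H$, and zero without transfers. Since $v_i$ and $h$ are smooth, this extends to every $\theta_{-i}$ and gives (3).

*Step 2. Counting jets.* Let $b_l=\binom{N+l}{l}$, the dimension of the space of $N$-jets of a real function of $l$ variables. Shrink $H$ to a graph as above, with $\nu_i\ne0$ throughout. Each $\tau_j$ is either zero or a function of $k-k_j\le k-2$ variables.

Fix $e$ and the $N$-jets of $h$ and $\tau_j$ at a point of $H$, in coordinates centered there. Then (3) for agent $j$ imposes $b_{k-1}$ independent affine conditions on the $N$-jet of $v_j$, because restriction of jets to a graph is surjective. There are two cases.

- *Some point of $H$ has $\nu_j\ne0$ for an agent $j\ne i$.* Then (3) holds there for both agents. It imposes $2b_{k-1}$ independent conditions, which depend on at most $d+b_{k-1}+2b_{k-2}$ parameters.
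- *Every $\nu_j$ with $j\ne i$ vanishes identically.* Then $h$ depends on only $k_i-1\le k-2$ variables. So (3) imposes $b_{k-1}$ independent conditions, which depend on at most $d+2b_{k-2}$ parameters.

The conditions are polynomial in the parameters, and there are finitely many choices of $i$, $j$ and $c$. Hence some $N$-jet of $v$ lies in a fixed semialgebraic set of codimension at least $b_{k-1}-2b_{k-2}-d$. This exceeds $k$ for large $N$, and Lemma 8 applies. ∎

**Proof of Lemma 6.** Take $P$ from Lemma 3(1). Let $v$ satisfy the conclusions of Lemmas 4 and 5, and put $g=P[v]$. Let $Z$ be the support of the distribution $Dx$ in the interior of the box. Then $g=0$ on $Z$.

Suppose $Z\ne\emptyset$. Choose $\theta^*\in Z$ at which the order of vanishing $r$ of $g$ is smallest. All derivatives of $g$ of order $r-1$ vanish on $Z$, and one of them has nonzero gradient at $\theta^*$. So near $\theta^*$ the set $Z$ lies in a smooth hypersurface, and $x$ is almost everywhere constant on each of its two sides. The two constants differ, because $\theta^*\in Z$. This contradicts Lemma 5. Hence $Dx=0$. ∎

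**Proof of Lemma 7.** Denote the two families of residuals by $f_i$ and $g_c$. It suffices to find analytic $(\hat U,\hat z)$ with the same residuals and with $\hat z=O(|\theta|^r)$. Then $z'=z-\hat z$ satisfies (E).

Let $T\hat U\in\mathbb R^k$ have entry $\hat U_i$ in position $c_i$, and entry $\partial_c\hat U_{i(c)}$ in each non-leading position $c$. Let $\tilde f$ have entries $f_i$ and $g_c$ in the same positions. Setting
$$
\hat z=C^+(T\hat U-\tilde f)
$$
satisfies all the required equations except the $n$ equations
$$
\partial_{c_i}\hat U_i=\partial_{c_i}w_i\cdot C^+(T\hat U-\tilde f)+g_{c_i},\qquad i=1,\dots,n. \tag{4}
$$

Let $\sigma=\sum_i\theta_{c_i}$. Each $\partial_{c_i}\sigma$ equals $1$, and the derivatives in $T$ are tangent to the hyperplane $\sigma=0$. So this hyperplane is noncharacteristic for the analytic linear system (4). By the Cauchy–Kovalevskaya theorem, there is a unique analytic solution near $0$ that vanishes on it.

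Suppose the lowest nonzero homogeneous part of $\hat U$ had degree $s\le r$. The source term in (4) is $O(|\theta|^r)$. Comparing terms of degree $s-1$ shows that this part solves the homogeneous constant-coefficient system given by the principal part of (4) at $0$. It also vanishes on $\sigma=0$, so it is zero by uniqueness, a contradiction. Hence $\hat U=O(|\theta|^{r+1})$ and $\hat z=O(|\theta|^r)$. ∎
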